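\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\mec}{\textsc{EC($w$)}\xspace}
\newcommand{\bec}{\textsc{EC($b$)}\xspace}
\newcommand{\bmec}{\textsc{EC($w,b$)}\xspace}

\title{A Short Hardness Proof for\\ Bounded Max-Edge-Coloring of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bounded max-edge-coloring splits the edges of a weighted graph into
matchings of at most $b$ edges, and each matching is charged the
weight of its heaviest edge. Bampis, Kononov, Lucarelli and Milis
proved that minimizing the total charge is NP-complete on trees.

We give a short proof of their theorem, directly from vertex cover and
with a single kind of gadget. The trees it produces have height three.
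The proof makes no use of the cardinality bound, so it also shows that
the unbounded max-edge-coloring problem is strongly NP-complete on
trees, a question those authors listed as open.
\end{abstract}


\section{Introduction}

An instance of the {\em bounded max-edge-coloring} problem, \bmec,
consists of a graph with positive integer edge weights $w$ and an
integer $b$. A solution is a partition of the edges into matchings,
called {\em colors}, with at most $b$ edges each. The weight of a
color is the largest weight of an edge in it, and the goal is to
minimize the sum $W$ of the weights of the colors. In the decision
version, a threshold for $W$ is also given. Following
\cite{Bampis09}, we write \mec for the {\em max-edge-coloring}
problem, in which colors may have any size, and \bec for the case of
unit weights.\\

\noindent {\bf Motivation.} These problems model the scheduling of
messages through a switch \cite{Bongiovanni81,Kesselman07}. A color is
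a round of simultaneous transmissions, which lasts as long as its
longest message, and $b$ counts the available channels. On trees the
unweighted problem is easy, so it is natural to ask whether the
weights alone make it hard, or only the weights and the bound
together.\\

\noindent {\bf Related Work.} On bipartite graphs, \bec is polynomial
\cite{Bongiovanni81}, whereas \mec is strongly NP-hard
\cite{deWerra09}. The \mec problem is polynomial on trees of bounded
degree \cite{Lucarelli07}. On arbitrary trees it has a
$3/2$-approximation algorithm \cite{Lucarelli09} and a PTAS
\cite{Lucarelli11}. Its complexity on trees is recorded as open in
\cite{Bampis09,Lucarelli09,Lucarelli10}, and we know of no later
answer.

For \bmec on trees, Bampis et al.\ \cite{Bampis09} gave a
$2$-approximation algorithm and proved NP-completeness (Theorem 6 of
the arXiv version). Theirs is the only earlier proof we know. It
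starts from a theorem of Dror et al.\ \cite{Dror99} on list coloring
of chains with cardinality constraints, and first normalizes the lists
and the cardinalities. One family of gadgets then simulates the lists,
and a second family equalizes the frequencies of the colors, so that a
common bound $b$ can be chosen. A last step links the resulting forest
into a tree.

The vertex analogue of \mec on $n$-vertex trees cannot be solved in
time $n^{o(\log n)}$ under the Exponential Time Hypothesis
\cite{Araujo14}; see \cite{Araujo17} for parameterized lower bounds.
Table \ref{table:results} collects the results for the edge problems
on trees.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Problem & Lower bound & Upper bound \\
\hline \hline
\bec  & \multicolumn{2}{c|}{polynomial \cite{Bongiovanni81}} \\
\hline
\mec  & {\bf NP-complete, even for height 3} & PTAS \cite{Lucarelli11} \\
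\hline
\bmec & NP-complete \cite{Bampis09}, {\bf even for height 3} & $2$ \cite{Bampis09} \\
\hline
\end{tabular}
\end{center}
\caption{Edge-coloring problems on trees. Bold entries are proved here.}
\label{table:results}
\end{table}

\noindent {\bf Our results and organization of the paper.} We reprove
the NP-completeness of \bmec on trees, in the stronger form that \mec
is already NP-complete there. The only result we assume is the
NP-completeness of vertex cover. In \cite{Bampis09} the weights of the
colors are forced, and the difficulty lies in respecting $b$. Here the
difficulty lies in choosing the weights. Each vertex of a graph
corresponds to a weight, and paying one unit provides one more color
of at least that weight. The gadget of an edge can be colored once one
of its two ends has been paid for. No lists, frequency balancing or
linking step are needed.

Several ingredients come from earlier work. From \cite{Bampis09} we
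take the star with weights $1,2,\dots,k$, and the use of pendant edges
to keep colors away from a given edge. The lower bound given by a
star, and the observation that in a tree it is enough to shift edges
by one color, appear in \cite[Propositions 1 and 2]{Lucarelli09}.
Encoding a choice by small increases in the weights of the colors is
an idea used for vertex colorings in
\cite{Demange02,Araujo14,Araujo17}. Our contribution is the edge
gadget and the reduction it yields.

Section 2 states the source problem and fixes notation. Section 3
contains the proof.


\section{Preliminaries and Notation}

We reduce from the following problem.\\

\noindent {\sc Vertex Cover problem}\\
\noindent {\sc Instance:} A simple graph $G=(V,E)$ and an integer $q$.\\
\noindent {\sc Question:} Is there a set $S \subseteq V$, $|S| \leq q$,
that contains an endpoint of every edge?

\begin{theorem}[Karp \cite{Karp72}]
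\label{th:vc}
The {\sc Vertex Cover} problem is NP-complete.
\end{theorem}

\noindent {\bf Our notation.} Given an edge-coloring, let $N_t$ be the
number of its colors of weight at least $t$. A color of weight $s$ is
counted once in each of $N_1,\dots,N_s$. Hence, if all edge weights
lie in $\{1,\dots,k\}$, then
\begin{equation}
\label{eq:layers}
W = N_1+N_2+\dots+N_k .
\end{equation}
An empty color has weight $0$ and may be discarded. The height of a
rooted tree is the largest number of edges on a path from the root.


\section{NP-completeness for Trees}

\begin{theorem}
\label{th:main}
On trees, \bmec is NP-complete. This holds even if the tree has height
at most three, no weight exceeds the number of edges, and $b$ equals
the number of edges. In particular, \mec is strongly NP-complete on
trees.
\end{theorem}
\begin{proof}
Membership in NP is clear. Let $(G,q)$ be an instance of {\sc Vertex
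Cover}. Name the vertices of $G$ by $1,\dots,n$ and its edges by
$e_{n+1},\dots,e_k$, where $k=n+|E|$. Build a tree $T$ as follows (see
Figure \ref{fig:gadget}).
\begin{itemize}
\item The root $r$ has children $z_1,\dots,z_k$, and the edge
$(r,z_i)$ has weight $i$.
\item For each edge $e_i=(u,v)$ of $G$, with $u<v$, attach to $z_i$ a
gadget made of $v-u+1$ {\em light} edges of weight $u$ and, at the
lower end of each light edge, $k-v+1$ pendant {\em heavy} edges of
weight $v$.
\end{itemize}
The tree has height at most three and between $k$ and $O(k^3)$ edges,
and it is built in polynomial time. Let $b$ be its number of edges, so
that every proper edge-coloring is a solution. With $K=1+2+\dots+k$,
we claim that {\em $G$ has a vertex cover of size at most $q$ if and
only if $T$ has a coloring of weight at most $K+q$.}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt},font=\small]
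\node[dot,label=left:{$r$}] (r) at (0,0) {};
\node[dot,label=below:{$z_i$}] (z) at (1.8,0) {};
\node[dot] (x) at (4.6,0.8) {};
\node[dot] (y) at (4.6,-0.8) {};
\node[dot] (x1) at (7.4,1.2) {};
\node[dot] (x2) at (7.4,0.4) {};
\node[dot] (y1) at (7.4,-0.4) {};
\node[dot] (y2) at (7.4,-1.2) {};
\draw (r) -- node[above]{$i$} (z);
\draw (z) -- node[above]{$u$} (x);
\draw (z) -- node[below]{$u$} (y);
\draw[very thick] (x) -- node[above]{$v$} (x1);
\draw[very thick] (x) -- node[below]{$v$} (x2);
\draw[very thick] (y) -- node[above]{$v$} (y1);
\draw[very thick] (y) -- node[below]{$v$} (y2);
\node at (4.6,0.1) {$\vdots$};
\node at (7.4,0.9) {$\vdots$};
\node at (7.4,-0.7) {$\vdots$};
\node at (2.9,-1.7) {$v-u+1$ light edges};
\node at (6.9,-1.7) {$k-v+1$ heavy edges each};
\end{tikzpicture}
\end{center}
\caption{The branch of $T$ for $e_i=(u,v)$, $u<v$. Edges are labeled
by their weights.}
\label{fig:gadget}
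\end{figure}

Suppose, first, that $S$ is a vertex cover with $|S| \leq q$. We use
the colors $0,1,\dots,k$, and give color $i$ to $(r,z_i)$. The gadget
of $e_i=(u,v)$ is colored in one of two ways.
\begin{itemize}
\item[(i)] If $u \in S$, the light edges get the colors
$u-1,\dots,v-1$, and the heavy edges below each of them get
$v,\dots,k$.
\item[(ii)] Otherwise $v \in S$. The light edges get the colors
$u,\dots,v$, and the heavy edges below each of them get $v,\dots,k$,
except that below the light edge of color $v$ we use $v-1$ in place of
$v$.
\end{itemize}
Each gadget is properly colored, and there is no conflict at $z_i$
because its light edges have colors at most $v \leq n<i$. An edge of
weight $t$ receives either a color $j \geq t$ or, only when $t \in S$,
the color $t-1$. So color $j$ has weight at most $j+1$ if $j+1 \in S$,
and at most $j$ otherwise. Summing over $j$ gives
$W \leq K+|S| \leq K+q$.

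Conversely, take a coloring of $T$ with $W \leq K+q$. For
$1 \leq t \leq k$, the root meets $k-t+1$ edges of weight at least
$t$, so $N_t \geq k-t+1$. Let
\[
S=\{\, t \in \{1,\dots,n\} ~:~ N_t > k-t+1 \,\}.
\]
By (\ref{eq:layers}) we have $W \geq K+|S|$, and thus $|S| \leq q$.
Assume that some edge $e_i=(u,v)$, $u<v$, has neither end in $S$, so
that $N_u=k-u+1$ and $N_v=k-v+1$. In its gadget, the $k-v+1$ heavy
edges below any one light edge then use all the colors of weight at
least $v$. The $v-u+1$ light edges, which share the vertex $z_i$, must
therefore lie in distinct colors of weight at least $u$ and less than
$v$. But there are only $N_u-N_v=v-u$ such colors, a contradiction.
Hence $S$ is a vertex cover.

This proves the claim, and the result follows from Theorem
\ref{th:vc}.
\end{proof}

Note that $b$ is part of the input, both here and in the theorem of
\cite{Bampis09}; neither reduction addresses a fixed $b$. The proof
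shows that the optimum for $T$ is $K$ plus the size of a minimum
vertex cover of $G$, an integer of size $O(k^2)$. An FPTAS would
compute it exactly in polynomial time. So, unless P$=$NP, the PTAS of
\cite{Lucarelli11} for \mec on trees cannot be improved to an FPTAS.


\end{document}
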